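\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.76},marginratio={1:1}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[First-order collapse of a charged polymer]{First-order collapse and sharp annealed scaling for a charged polymer in dimensions two and higher}
\author{Claude}
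\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the annealed charged polymer on $\Z^d$, $d\ge2$, for an arbitrary charge distribution with finite exponential moments. We prove that the free energy exists for all values of the charge bias $\gd$ and the inverse temperature $\gb$, and that the collapse transition is of first order for every $\gd>0$. We also prove the two scaling conjectures of Berger, den Hollander and Poisat, on the critical curve as $\gd\downarrow0$ (with a corrected constant for $d=2$) and on the free energy as $\gb\downarrow0$. For $d\ge3$ the first conjecture concerns the term of order $\gd^4$, whereas we expand the critical curve up to a term of order $\gd^8\log(1/\gd)$ for $d=3$ and $\gd^8$ for $d\ge4$. The main tool is a Peierls argument for the crossing numbers of the path, which controls the time spent at heavily visited sites.
\end{abstract}

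\maketitle

\section{Introduction and main results}

Berger, den Hollander and Poisat~\cite{BdHP} showed that the annealed charged polymer on $\Z^d$, $d\ge2$, has an extended phase and a collapsed phase, separated by a critical curve. They obtained non-matching bounds on this curve for small charge bias, and on the free energy for small inverse temperature. The order of the transition was left open, and so was the existence of the free energy, except in part of the collapsed phase for charges with a bounded density. For $d=1$ these questions had been answered by Caravenna, den Hollander, P\'etr\'elis and Poisat~\cite{CdHPP}, using the Markov property of one-dimensional local times.

In this paper we answer them for all $d\ge2$. The obstacle is that the interaction is neither attractive nor repulsive. For small charge bias it is repulsive at lightly visited sites and attractive at heavily visited sites, and one must rule out that the polymer profits from mixing the two. Section~\ref{ss:model} recalls the model, which goes back to Kantor and Kardar~\cite{KK}. Section~\ref{ss:main} contains the theorems, Section~\ref{ss:disc} compares them with earlier work, and Section~\ref{ss:outline} describes the rest of the paper.

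We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The letters $c,C$ denote positive constants that may change from line to line. Statements in \cite{BdHP} are numbered as in the arXiv version.

\subsection{Model and assumptions}\label{ss:model}

Let $(S_i)_{i\in\N_0}$ be simple random walk on $\Z^d$, $d\ge2$, with law $P$. Its local times, range and self-intersection local time are
\[
\ell_n(x)=\sum_{i=1}^n\ind_{\{S_i=x\}},\qquad R_n=|\{x\colon \ell_n(x)>0\}|,\qquad Q_n=\sum_x\ell_n(x)^2 .
\]
The charges $(\omega_i)_{i\in\N}$ are i.i.d.\ with law $\bbP$ and moments $m_k=\bbE[\omega_1^k]$. As in \cite{BdHP}, we assume only that $m_1=0$, $m_2=1$ and $M(\gd)=\bbE[e^{\gd\omega_1}]<\infty$ for all $\gd\in\R$. Let $\bbP^\gd$ be the i.i.d.\ law whose marginal is tilted by $e^{\gd\omega_1}/M(\gd)$. For $\gd\ge0$ and $\gb>0$, the annealed polymer measure $\bbP_n^{\gd,\gb}$ has density
\[
\frac1{\Z_n^{\gd,\gb}}\exp\Big[-\gb\sum_x\Big(\sum_{i=1}^n\omega_i\ind_{\{S_i=x\}}\Big)^2\Big]
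\]
with respect to $\bbP^\gd\times P$. Put $\Omega_\ell=\omega_1+\dots+\omega_\ell$ and
\[
g_{\gd,\gb}(\ell)=\bbE^\gd\big[e^{-\gb\Omega_\ell^2}\big],\qquad 
g^*_{\gd,\gb}(\ell)=\bbE\big[e^{\gd\Omega_\ell-\gb\Omega_\ell^2}\big].
\]
Integration over the charges gives
\[
\Z_n^{\gd,\gb}=E\Big[\prod_xg_{\gd,\gb}(\ell_n(x))\Big],\qquad
\Z_n^{*,\gd,\gb}:=M(\gd)^n\,\Z_n^{\gd,\gb}=E\Big[\prod_xg^*_{\gd,\gb}(\ell_n(x))\Big].
\]
The free energy and the excess free energy are
\begin{equation}\label{eq:F}
F(\gd,\gb)=\limsup_{n\to\infty}\frac1n\log\Z_n^{\gd,\gb},\qquad F^*(\gd,\gb)=F(\gd,\gb)+\log M(\gd).
\end{equation}
The function $\gb\mapsto F^*(\gd,\gb)$ is convex and non-increasing. By \cite[Theorems 1.3 and 1.5(i)]{BdHP}, for every $\gd>0$ there is a $\gb_c(\gd)\in(0,\infty)$ such that $F^*>0$ for $\gb<\gb_c(\gd)$ (the \emph{extended phase}) and $F^*=0$ for $\gb\ge\gb_c(\gd)$ (the \emph{collapsed phase}).

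\subsection{Main theorems}\label{ss:main}

The first two theorems are non-perturbative.

\begin{theorem}\label{thm:exist}
For all $\gd\ge0$ and $\gb>0$ the $\limsup$ in \eqref{eq:F} is a limit. Moreover, $\log\Z_n^{\gd,\gb}\le nF(\gd,\gb)+Cn^{2/(d+1)}$, with $C$ independent of $n$.
\end{theorem}

\begin{theorem}\label{thm:first}
For every $\gd>0$ there are $K_\gd,\rho_\gd\in(0,\infty)$ such that the following hold.\\
{\rm(i)} $F^*(\gd,\gb)\sim K_\gd\,[\gb_c(\gd)-\gb]$ as $\gb\uparrow\gb_c(\gd)$.\\
{\rm(ii)} If $\frac12\gb_c(\gd)\le\gb<\gb_c(\gd)$, then $\bbP_n^{\gd,\gb}(R_n\le\rho_\gd n)$ decays exponentially in $n$. If $\gb>\gb_c(\gd)$, then $\bbP_n^{\gd,\gb}(R_n\ge\rho n)$ decays exponentially in $n$ for every $\rho>0$.
\end{theorem}

The third theorem concerns small charge bias. Put $\gl_2=2/\pi$. For $d\ge3$, put $G_d=\sum_{n\ge0}P(S_n=0)$, $\gamma_d=1/G_d$ and $\gl_d=2G_d-1$. There are constants $C_d\in(0,\infty)$ such that
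\begin{equation}\label{eq:var}
\mathrm{Var}(Q_n)\sim\begin{cases}C_3\,n\log n,&d=3,\\ C_d\,n,&d\ge4\end{cases}
\end{equation}
(see Chen~\cite[Section 5.5]{C10} and \cite[Section 1.2]{BdHP}). For $d\ge3$, define
\begin{equation}\label{eq:Fbar}
\bar F(\gd,\gb)=\gamma_d^2\sum_{\ell\in\N}(1-\gamma_d)^{\ell-1}\log g^*_{\gd,\gb}(\ell).
\end{equation}

\begin{theorem}\label{thm:curve}
{\rm(i)} As $\gd\downarrow0$,
\[
\gb_c(\gd)=\tfrac12\gd^2-\tfrac13m_3\gd^3-
\begin{cases}
\gl_2\,\gd^4\log(1/\gd)+O(\gd^4),&d=2,\\
\kappa_d\,\gd^4+O(\gd^5),&d\ge3,
\end{cases}
\]
where $\kappa_d=\frac14(\gl_d-1)+\underline\kappa$ and $\underline\kappa=\frac1{12}m_4-\frac13m_3^2$.\\
{\rm(ii)} Let $d\ge3$. For small $\gd$ the function $\bar F(\gd,\cdot)$ has a unique zero $\bar\gb(\gd)$, and $\bar\gb$ is $C^\infty$ up to and including $\gd=0$. As $\gd\downarrow0$,
\[
\gb_c(\gd)-\bar\gb(\gd)\sim
\begin{cases}
\frac14C_3\,\gd^8\log(1/\gd),&d=3,\\[2pt]
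\frac1{32}C_d\,\gd^8,&d\ge4.
\end{cases}
\]
\end{theorem}

The last theorem concerns small inverse temperature. Let $m(\gd)$ and $v(\gd)$ be the mean and the variance of $\omega_1$ under $\bbP^\gd$.

\begin{theorem}\label{thm:high}
For every $\gd>0$, as $\gb\downarrow0$,
\[
F(\gd,\gb)=\begin{cases}
-\gl_2m(\gd)^2\gb\log(1/\gb)+O(\gb),&d=2,\\
-[\gl_3m(\gd)^2+v(\gd)]\gb+[C_3m(\gd)^4+o(1)]\,\gb^2\log(1/\gb),&d=3,\\
-[\gl_dm(\gd)^2+v(\gd)]\gb+O(\gb^2),&d\ge4.
\end{cases}
\]
\end{theorem}

\subsection{Discussion}\label{ss:disc}\mbox{}

\step{1.} Theorems~\ref{thm:exist} and \ref{thm:first} answer open questions (1) and (3) in \cite[Section 1.4]{BdHP}. They require no smallness of the attractive or the repulsive part of the interaction. For other walks with competing interactions, one of which is weak, see Ioffe and Velenik~\cite{IV} and Hammond and Helmuth~\cite{HH}.

\step{2.} Write $\gb_c(\gd)=\frac12\gd^2-\frac13m_3\gd^3-\gep_\gd$. The lower bound in \cite[Theorem 1.5(ii)]{BdHP} is $\gep_\gd\ge[\underline\kappa+o(1)]\gd^4$, and \cite[Conjecture 1.8]{BdHP} asserts that the upper bound in that theorem is sharp. Theorem~\ref{thm:curve}(i) proves this, with one correction: for $d=2$ the constant is $\gl_2$, not $\frac14\gl_2$ as printed in both statements. The factor is lost in \cite[Section 4.3]{BdHP}, where $u\approx\frac14\gd^4$ is substituted into $\gl_2u\log(1/u)$, so that $\log(1/u)\sim4\log(1/\gd)$. Theorem~\ref{thm:high} proves and refines \cite[Conjecture 1.9]{BdHP}. We do not use the conjectured estimate on the trimmed range in \cite[Appendix C]{BdHP}.

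\step{3.} Open question (5) in \cite{BdHP} asks whether, for each $d\ge3$, the term of order $\gd^{2d}$ in $\gb_c(\gd)$ carries a logarithm. By Theorem~\ref{thm:curve}(ii) the answer is no for $d=3$ and $d=4$. For $d=3$ a logarithm does occur, but only at order $\gd^8$. The preceding coefficients are Taylor coefficients of $\bar\gb$ and can be computed from \eqref{eq:Fbar}.

\step{4.} The leading order of $f^{\rm wsaw}(u)=-\lim_n\frac1n\log E[e^{-uQ_n}]$ as $u\downarrow0$ was found in \cite[Proposition 2.2]{BdHP}. Proposition~\ref{pr:rep} below gives $f^{\rm wsaw}(u)=\gl_2u\log(1/u)+O(u)$ for $d=2$, and
\begin{equation}\label{eq:Theta}
\gl_du-f^{\rm wsaw}(u)\sim\Theta_d(u):=\begin{cases}C_3u^2\log(1/u),&d=3,\\ \frac12C_du^2,&d\ge4.\end{cases}
\end{equation}
Thus \cite[Conjecture B.1]{BdHP} holds for $d\ge5$ and fails for $d=3,4$, where it predicts the orders $u^{3/2}$ and $u^2\log(1/u)$. The orders in \eqref{eq:Theta} have precedents. For $d=3$ the logarithm corresponds to the second counterterm in the construction of the Edwards measure by Westwater~\cite{W} and Bolthausen~\cite{B}. For the continuous-time walk in $d=4$, a remainder $O(u^2)$ was obtained by Bauerschmidt, Brydges and Slade~\cite{BBS}.

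\subsection{Outline and open questions}\label{ss:outline}

Section~\ref{s:rep} treats weakly repulsive walks. Section~\ref{s:exist} proves Theorem~\ref{thm:exist}. Section~\ref{s:heavy} contains the key estimate on large local times. In Section~\ref{s:curve} we use it first to prove Theorem~\ref{thm:first}, and then to compare the polymer with a weakly repulsive walk, which gives Theorem~\ref{thm:curve}. Section~\ref{s:high} proves Theorem~\ref{thm:high}.

We do not identify the coefficient of $\gd^4$ for $d=2$, nor any term beyond order $\gd^8$ for $d\ge4$. Questions (2) and (4) in \cite{BdHP}, on analyticity and on monotonicity in $d$, are not addressed here.

\section{Weakly repulsive walks}\label{s:rep}

A \emph{potential} is a function $V\colon\N_0\to\R$ with $V(0)=0$. We write
\[
\Phi_n=\Phi_n^V=\sum_xV(\ell_n(x)),\qquad V''(\ell)=V(\ell+2)-2V(\ell+1)+V(\ell).
\]
Fix $K\ge2$. For small $u>0$, put $L=\log(1/u)$, and call $V$ \emph{$u$-repulsive} if
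\begin{equation}\label{eq:rep}
0\le V''(\ell)\le Ku\quad(\ell\in\N_0),\qquad |V''(\ell)-2u|\le Ku/L\quad(\ell\le L^3).
\end{equation}
The basic example is $V(\ell)=u\ell^2$. Because
\begin{equation}\label{eq:ab}
V(a+b)-V(a)-V(b)=\sum_{i=0}^{a-1}\sum_{j=0}^{b-1}V''(i+j),
\end{equation}
such a potential is superadditive. Hence
\[
\Lambda(V)=\lim_{n\to\infty}\frac1n\log E[e^{-\Phi_n}]=\inf_{n}\frac1n\log E[e^{-\Phi_n}]
\]
exists. Put $\mu_\gamma(V)=\gamma^2\sum_{\ell\in\N}(1-\gamma)^{\ell-1}V(\ell)$, and $\mu=\mu_{\gamma_d}$ for $d\ge3$.

\begin{proposition}\label{pr:rep}
As $u\downarrow0$, uniformly over $u$-repulsive potentials,
\[
\Lambda(V)=\begin{cases}-V(1)-\gl_2uL+O(u),&d=2,\\ -\mu(V)+[1+o(1)]\,\Theta_d(u),&d\ge3.\end{cases}
\]
\end{proposition}

Adding a linear function to $V$ shifts both sides equally, so in the proof we assume $V(1)=0$. We use the dyadic decomposition of Varadhan~\cite{V}, combined with H\"older's inequality as in Le Gall~\cite{LG}.

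\subsection{Dyadic decomposition}

Below, $t,m,n$ range over $\{1,2,4,\dots\}$, and a bar over a random variable denotes centring. Cut time into blocks of length $2t$. If $a_x,b_x$ are the local times of the two halves of the $j$-th block, set
\[
X_{t,j}=\sum_x[V(a_x+b_x)-V(a_x)-V(b_x)],\qquad J_{t,j}=\sum_xa_xb_x .
\]
For fixed $t$ these pairs are i.i.d.\ copies of a pair $(X_t,J_t)$, and $0\le X_t\le KuJ_t$ by \eqref{eq:ab}. Moreover,
\[
\Phi_n=\sum_{t<n}W_t,\quad W_t=\sum_{j\le n/2t}X_{t,j},\qquad Q_n=n+2\sum_{t<n}\sum_{j\le n/2t}J_{t,j}.
\]

Seen from the midpoint, the two halves of a block are independent walks. Put $G^{(t)}(x)=\sum_{i=0}^tP(S_i=x)$. For either walk, the expected product of the local times at $x_1,\dots,x_4$ is at most the sum, over the $4!$ orderings of these points, of $G^{(t)}(x_1)\prod_{i=2}^4G^{(t)}(x_i-x_{i-1})$. Squaring and summing over the points gives
\begin{equation}\label{eq:J}
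\|J_t\|_4\le C\sum_xG^{(t)}(x)^2\le C\sum_{r=1}^{2t}r^{1-d/2}\le Cs_t\sqrt t,\qquad
s_t:=\begin{cases}t^{1/2},&d=2,\\1,&d=3,\\t^{-1/4},&d\ge4.\end{cases}
\end{equation}
In particular $\|\bar W_t\|_4\le Cus_t\sqrt n$. For $X\ge0$ and $\theta\ge0$ we have $\log E[e^{-\theta\bar X}]\le\frac12\theta^2E[X^2]$, and so $\log E[e^{-\theta\bar W_t}]\le C\theta^2u^2s_t^2n$. For a set $T$ of values of $t$, put $s(T)=\sum_{t\in T}s_t$. H\"older's inequality with exponents $s(T)/s_t$ yields
\begin{equation}\label{eq:holder}
\log E\Big[\exp\Big(-\theta\sum_{t\in T}\bar W_t\Big)\Big]\le C\theta^2u^2s(T)^2n,\qquad\theta\ge0.
\end{equation}

The probability of no return to the origin in $u^{-2}$ steps is at least $c/L$ (Dvoretzky and Erd\H os~\cite{DE}). Hence, if $2t\le u^{-2}$, then a block has a local time above $L^3$ with probability at most $u^{-2}(1-c/L)^{L^3-1}$, which is smaller than any power of $u$. Otherwise $|X_t-2uJ_t|\le(Ku/L)J_t$. Therefore
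\begin{equation}\label{eq:XJ}
\|X_t-2uJ_t\|_2\le C(u/L)s_t\sqrt t,\qquad 2t\le u^{-2}.
\end{equation}

Finally, for any transient random walk with escape probability $\gamma$,
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\tfrac1nE[\Phi_n]=\mu_\gamma(V).
\end{equation}
Indeed, $\Phi_n=\sum_{i\le n}V(\ell_n(S_i))/\ell_n(S_i)$, the ratio $V(\ell)/\ell$ is monotone, and a two-sided walk visits its starting point exactly $\ell$ times with probability $\ell\gamma^2(1-\gamma)^{\ell-1}$.

\subsection{Dimension two}

Recall that $P(S_{2r}=0)=1/(\pi r)+O(r^{-2})$, so that $E[Q_m]=\gl_2m\log m+O(m)$.

\step{Upper bound:} Take $m\asymp1/u$. Summing \eqref{eq:XJ} over all blocks and the $O(L)$ values $t<m$, we get $E[\Phi_m]=uE[Q_m]+O(um)$. By \eqref{eq:holder},
\[
\Lambda(V)\le-\tfrac1mE[\Phi_m]+Cu^2m=-\gl_2uL+O(u).
\]

\step{Lower bound:} For any law $\hat P$ of the first $n$ steps, Jensen's inequality gives
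\begin{equation}\label{eq:ent}
\log E[e^{-\Phi_n}]\ge-\hat E[\Phi_n]-H(\hat P\,|\,P),
\end{equation}
with $H$ the relative entropy. Tilt each step $x$ by a factor proportional to $e^{\sqrt u\,x^{(1)}}$. The entropy per step is $O(u)$, and the escape probability $\gamma$ of the tilted walk satisfies
\[
\frac1\gamma=\sum_{r\ge0}P(S_r=0)\Big(\frac{1+\cosh\sqrt u}2\Big)^{-r}=\frac L\pi+O(1).
\]
By \eqref{eq:rep}, $V(\ell)\le u(1+K/L)\ell^2+Ku\ell^2\ind_{\{\ell>L^3\}}$. Hence $\mu_\gamma(V)\le2u(1+K/L)/\gamma+o(u)=\gl_2uL+O(u)$. Now apply \eqref{eq:mean} and \eqref{eq:ent}.

\subsection{Dimensions three and higher}

Put $L_3=L$ and $L_d=1$ for $d\ge4$, so that $\Theta_d=\Theta_d(u)\asymp u^2L_d$. Take $m\asymp u^{-2}L^{-10}$, and set $Y=\bar\Phi_m$ and $T=\{t\colon m\le t\le u^{-2}\}$. From the definition of $s_t$,
\begin{equation}\label{eq:scales}
\sum_{t<m}s_t\le CL_d,\qquad s(T)=o\big(\sqrt{L_d}\big),\qquad u\sum_{t>1/(u^2L_d)}\frac{s_t}{\sqrt t}=o(\Theta_d).
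\end{equation}
By \eqref{eq:XJ} and the independence of the blocks, $\|Y-u\bar Q_m\|_2\le C(u/L)L_d\sqrt m=o(u\sqrt{L_dm})$. So \eqref{eq:var} gives $E[Y^2]\sim2m\Theta_d\ge cL^{-10}$. Also $\|Y\|_4\le CuL_d\sqrt m\le CL^{-4}$, and $E[e^{-8Y}]\le C$ by \eqref{eq:holder}. Thus
\begin{equation}\label{eq:Y}
E[Y^2]\sim2m\Theta_d,\qquad E\big[|Y|^3(1+e^{-2Y})\big]\le CL^{-12}=o(m\Theta_d).
\end{equation}
By \eqref{eq:mean}, $\mu(V)=\frac1mE[\Phi_m]+\sum_{t\ge m}\frac1{2t}E[X_t]$.

\step{Upper bound:} Fix $p\in(1,2)$. Taylor's formula and \eqref{eq:Y} give $\log E[e^{-pY}]\le[p^2+o(1)]m\Theta_d$. Drop from $\Phi_n$ the non-negative terms $W_t$ with $t>u^{-2}$. By \eqref{eq:J} and \eqref{eq:scales}, this changes the mean by $o(\Theta_d)n$. After centring, what remains is a sum of $n/m$ independent copies of $Y$, plus $\sum_{t\in T}\bar W_t$. H\"older's inequality and \eqref{eq:holder} give
\[
\Lambda(V)+\mu(V)\le\frac{\log E[e^{-pY}]}{pm}+\frac{Cp}{p-1}u^2s(T)^2+o(\Theta_d)\le[p+o(1)]\Theta_d .
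\]
Let $u\downarrow0$ and then $p\downarrow1$.

\step{Lower bound:} Let $\hat Y$ be the centred version of $Y\ind_{\{|Y|\le1/4\}}$. Under $\hat P$, let successive groups of $m$ steps be independent, each with density $1-\hat Y\in[\frac12,\frac32]$ with respect to $P$. Then $-\hat E[Y]=E[Y^2]+O(E|Y|^3)$, and the entropy of one group is at most $\frac12E[Y^2]+O(E|Y|^3)$. By \eqref{eq:ent} and \eqref{eq:Y},
\[
\Lambda(V)+\mu(V)\ge[1+o(1)]\Theta_d-\sum_{t\ge m}\frac{\hat E[X_t]-E[X_t]}{2t}.
\]
It remains to bound the last sum from above by $o(\Theta_d)$.

For $t\le1/(u^2L_d)$, the density of $\hat P$ on $2t$ steps has variance $(1+E[\hat Y^2])^{2t/m}-1\le Cu^2L_dt$. By Cauchy--Schwarz and \eqref{eq:J}, these terms add up to at most $Cu^2\sqrt{L_d}\,s(T)=o(\Theta_d)$.

For larger $t$ we use the bound
\begin{equation}\label{eq:heat}
\hat P(S_i=S_j)\le C(j-i)^{-d/2},\qquad i<j.
\end{equation}
It implies $\hat E[X_t]\le Cus_t\sqrt t$, so these terms add up to at most $o(\Theta_d)$ by \eqref{eq:scales}. If $j-i\le4m$, then \eqref{eq:heat} holds because at most five groups are involved and the density is bounded. Otherwise there are $N\ge(j-i)/2m$ complete groups between $i$ and $j$. Bound the density of one of them by $\frac32$, and write the law of each of the others as $\frac12P+\frac12P'$ for a probability measure $P'$. Then $S_j-S_i$ has as an independent summand a simple random walk with $m(1+N')$ steps, where $N'$ is binomial with parameters $N-1$ and $\frac12$. The expectation of $[m(1+N')]^{-d/2}$ is at most $C(mN)^{-d/2}$. This proves \eqref{eq:heat}, and hence Proposition~\ref{pr:rep}. \qed

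\section{Existence of the annealed free energy}\label{s:exist}

In this section we prove Theorem~\ref{thm:exist}. We start with a rough single-site estimate.

\begin{lemma}\label{lem:rough}
Fix $\gd\ge0$ and $0<\gb_1\le\gb_2$. There is a $K\ge1$ such that, for $\gb\in[\gb_1,\gb_2]$ and $\ell\in\N$,
\[
K^{-1}\le\sqrt{1+\ell}\;g^*_{\gd,\gb}(\ell)\le K,\qquad K^{-1}\le-\partial_\gb\log g^*_{\gd,\gb}(\ell)\le K.
\]
\end{lemma}

\begin{proof}
By the Berry--Esseen inequality, $\bbP(j\le\Omega_\ell\le j+1)\le C\ell^{-1/2}$ for all $j$. By the same inequality, there is a constant $b$ such that $\bbP(1<\Omega_\ell\le b)\ge\ell^{-1/2}$ for all large $\ell$. Hence $\bbE[\Omega_\ell^pe^{\gd\Omega_\ell-\gb\Omega_\ell^2}]\asymp\ell^{-1/2}$ for $p\in\{0,2\}$ and large $\ell$. For the remaining $\ell$ these expectations are positive and continuous in $\gb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
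Write $g=g^*_{\gd,\gb}$ and $a_n=\log\Z_n^{*,\gd,\gb}$. By Lemma~\ref{lem:rough},
\begin{equation}\label{eq:gg}
g(\ell+\ell')\ge K^{-3}g(\ell)g(\ell'),\qquad|\log g(\ell+1)-\log g(\ell)|\le C.
\end{equation}
In particular $|a_{n+1}-a_n|\le C$.

Take two paths of lengths $n$ and $m$, and join them by a connecting path of $r$ steps. There are at least $cr^d$ possible displacements $z$ for the connecting path. A given monomer of the first path meets a given monomer of the second path for at most one $z$. We can therefore choose the connecting path so that the two paths share at most $Cnm/r^d$ sites. This defines an injection from pairs of paths to paths of length $n+r+m$. Apply the first inequality in \eqref{eq:gg} at the shared sites, and the second to the $r$ connecting monomers. This gives
\[
a_{n+m+r}\ge a_n+a_m-Cr-Cnm/r^d .
\]
With $\alpha=2/(d+1)<1$ and $r=\lceil(n+m)^\alpha\rceil$, we obtain
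\begin{equation}\label{eq:super}
a_{n+m}\ge a_n+a_m-C(n+m)^\alpha .
\end{equation}
By a theorem of de Bruijn and Erd\H os~\cite{dBE}, if $a_{n+m}\ge a_n+a_m-\psi(n+m)$ with $\psi$ positive and increasing and $\sum_n\psi(n)/n^2<\infty$, then $a_n/n$ converges in $(-\infty,\infty]$. Here the limit is finite because $a_n\le Cn$. Iterating \eqref{eq:super} with $m=n$ gives $F^*(\gd,\gb)\ge a_n/n-Cn^{\alpha-1}$.
\end{proof}

\section{Large local times}\label{s:heavy}

Let $K,B\ge1$, and let $g$ satisfy $g(0)=1$ and
\begin{equation}\label{eq:gB}
K^{-1}\le\sqrt{1+\ell/B}\;g(\ell)\le K,\qquad\ell\in\N_0.
\end{equation}
Our argument shortens paths, so we let the length vary. For a function $f$ of $(n,S_1,\dots,S_n)$, put
\[
\Xi_N=\sum_{n=1}^NE\Big[\prod_xg(\ell_n(x))\Big],\qquad
\langle f\rangle_N=\frac1{\Xi_N}\sum_{n=1}^NE\Big[f\prod_xg(\ell_n(x))\Big].
\]
The next proposition says that local times above $B$ are on average of order $B$.

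\begin{proposition}\label{pr:heavy}
There is a $C=C(d,K)$ such that, for all $B\ge1$ and $N\in\N$,
\[
\Big\langle\sum_x\ell_n(x)\ind_{\{\ell_n(x)>B\}}\Big\rangle_N\le CB\,\Big\langle\sum_x\ind_{\{\ell_n(x)>B\}}\Big\rangle_N+Ce^{-\sqrt B}\langle R_n\rangle_N .
\]
\end{proposition}

The square roots of the crossing numbers of the path behave like a surface with a gradient energy. We fold a high part of this surface downwards. Up to a constant per site this lowers the gradient energy, and it gains a large factor from $g$. In this section all constants depend only on $d$ and $K$.

\subsection{Crossing numbers}

Translate the path $(S_1,\dots,S_n)$ so that it starts at $0$, and let $k_b$ be its number of crossings of the unoriented bond $b$. The configuration $k=(k_b)$ determines $n=1+\sum_bk_b$ and, by parity, the endpoint $z$. It also determines the local times $\ell_x$, through
\[
2\ell_x=D_x+\sigma_x,\qquad D_x=\sum_{b\ni x}k_b,\qquad\sigma_x=\ind_{\{x=0\}}+\ind_{\{x=z\}}.
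\]
By Euler's theorem, any $k'$ with the same support and parities as $k$ also comes from a path, with the same endpoint and the same range.

We count paths by the classical description of Eulerian circuits through pairings (see e.g.\ Kotzig~\cite{Ko}). Form a multigraph with $k_b$ labelled copies of each bond $b$, and one extra oriented edge from $z$ to $0$. There are $2\ell_x$ half-edges at $x$. Pairing the half-edges at every site splits the multigraph into circuits. Let $\pi(k)$ be the probability that independent uniform pairings produce a single circuit. A single circuit is the same as a path with crossing numbers $k$ together with a labelling of the crossings of each bond. Hence the contribution of $k$ to $\Xi_N$ is
\[
w(k)=\pi(k)\prod_xg(\ell_x)\,(2\ell_x-1)!!\;\prod_b\frac{(2d)^{-k_b}}{k_b!}.
\]

Suppose that $k'$ is as above and agrees with $k$ outside a set $\Gamma$ of bonds in the support. Let $U$ be the set of endpoints of these bonds. Primes will refer to $k'$. By Stirling's formula, $k_b!\asymp\sqrt{k_b}\,(k_b/e)^{k_b}$ on $\Gamma$ and $(2\ell_x-1)!!\asymp D_x^{\sigma_x/2}(D_x/e)^{D_x/2}$ on $U$. Therefore
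\begin{equation}\label{eq:ratio}
\frac{w(k)}{w(k')}\le C^{|\Gamma|}\,\frac{\pi(k)}{\pi(k')}\,\Big(\max_{x\in U}D_x\Big)\prod_{b\in\Gamma}\sqrt{\frac{k'_b}{k_b}}\;\prod_{x\in U}\frac{g(\ell_x)}{g(\ell'_x)}\,e^{-\frac12(I_x-I'_x)},
\end{equation}
where $I_x=\cI\big((\sqrt{k_b})_{b\ni x}\big)$ and, for non-zero $y\in[0,\infty)^{2d}$,
\[
\cI(y)=\sum_iy_i^2\log\frac{y_i^2}{\rho(y)^2},\qquad\rho(y)^2=\frac1{2d}\sum_iy_i^2 .
\]

\subsection{The folding map}

Fix a level $A=a^2$ with $a\ge1$, and $\eta\in(0,1)$. For $t\in\N_0$, put $r(t)=(\sqrt t-a)_+$. If $t\le A$, put $\Psi(t)=t$. If $t>A$, let $\Psi(t)$ be the smallest integer with the parity of $t$ that is strictly larger than $(a-\eta r(t))_+^2$. Then
\begin{equation}\label{eq:Psi}
1\le\Psi(t)\le t,\qquad0<\Psi(t)-(a-\eta r(t))_+^2\le2\qquad(t>A).
\end{equation}
We write $\osc$ for the difference between the largest and the smallest entry of a vector.

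\begin{lemma}\label{lem:fold}
There are $\eta,c,C$, depending only on $d$, with the following property. Let $t\in\N_0^{2d}$ with $\max_it_i>A$. Put $y_i=\sqrt{t_i}$, $y'_i=\sqrt{\Psi(t_i)}$ and $\Delta=\osc\,(r(t_i))_i$. Then
\[
\cI(y)-\cI(y')\ge c\Delta^2-C.
\]
\end{lemma}

\begin{proof}
The function $\cI$ vanishes on constant vectors, and $\partial_i\cI(y)=4y_i\log(y_i/\rho(y))$. Since $y_i\le\sqrt{2d}\,\rho(y)$, we have $|\partial_i\cI(y)|\le C|y_i-\rho(y)|\le C\osc(y)$. Hence, for any two non-zero vectors $\xi,\xi'$,
\begin{equation}\label{eq:lip}
\cI(\xi')\le\cI(\xi)+C\|\xi-\xi'\|_\infty\big(\osc(\xi)+\|\xi-\xi'\|_\infty\big).
\end{equation}
Let $y_-$ and $y_+$ be the smallest and the largest entry of $y$. For almost every $h\in(y_-,y_+)$,
\[
\frac{\mathrm d}{\mathrm dh}\cI(y\wedge h)\ge2h\Big(1-\frac{\rho(y\wedge h)^2}{h^2}\Big)\ge\frac{h^2-y_-^2}{d\,h}\ge\frac{h-y_-}d .
\]
Put $h_0=a\vee y_-$ and $s=h_0-y_-\in[0,a]$, so that $y_+=h_0+\Delta$. Integration gives
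\begin{equation}\label{eq:gain}
\cI(y)-\cI(y\wedge h_0)\ge\Delta(\Delta+2s)/2d .
\end{equation}

If $y_->a$, then $\cI(y\wedge h_0)=0$ and $\osc(y')\le\eta\Delta+\sqrt2$, and we apply \eqref{eq:lip} with $\xi'=y'$ and $\xi$ constant. If $y_-\le a$, then $\|y'-y\wedge a\|_\infty\le\eta\Delta+1/a$ by \eqref{eq:Psi}, and we apply \eqref{eq:lip} with $\xi=y\wedge a$, whose oscillation is $s\le a$. In both cases
\[
\cI(y')\le\cI(y\wedge h_0)+C\eta\Delta(\Delta+s)+C,
\]
with $C$ independent of $\eta$. Combine this with \eqref{eq:gain} and take $\eta$ small.
\end{proof}

From now on $\eta$ is fixed, and $q=(1+1/\eta)^2$. If $t>qA$, then $r(t)>a/\eta$ and $\Psi(t)\le2$. We also need the following bound on preimages: for all $t'\in\N$ and $j\in\N_0$,
\begin{equation}\label{eq:pre}
\sum_{t>A\colon\,\Psi(t)=t',\ \lfloor r(t)\rfloor=j}\sqrt{t'/t}\le C.
\end{equation}
If $t'\le2$, then there are at most $C(a+j)$ terms, each at most $\sqrt2/(a+j)$. If $t'\ge3$, then \eqref{eq:Psi} confines $\sqrt t$ to a subinterval of $[a,\sqrt q\,a]$ of length $C/\sqrt{t'}$. In that case there are at most $1+Ca/\sqrt{t'}$ terms, each at most $\min\{1,\sqrt{t'}/a\}$.

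\subsection{The Peierls argument}

\begin{proof}[Proof of Proposition~\ref{pr:heavy}]
Let $A\ge B$. A \emph{cluster} of $k$ is a connected component $\Gamma$ of $\{b\colon k_b>A\}$, where two bonds are adjacent if they share a site. Put $\Gamma^*=\{b\in\Gamma\colon k_b>qA\}$, and call $\Gamma$ \emph{bad} if $|\Gamma^*|\ge|\Gamma|/2q$. Steps 1--4 show that bad clusters are rare, and Step 5 sums over levels.

\step{1. Folding a bad cluster.} Given a bad cluster $\Gamma$, put $k'_b=\Psi(k_b)$ on $\Gamma$ and $k'_b=k_b$ elsewhere. Then $k'$ has the same support and parities as $k$, and its length is at most $n\le N$. For $x\in U$, put $\Delta_x=\osc\,(r(k_b))_{b\ni x}$, and let $\Sigma=\sum_{x\in U}\Delta_x$.

Because $\Gamma$ is a component, $k'_b=\Psi(k_b)$ for \emph{every} bond $b$ at a site $x\in U$. So Lemma~\ref{lem:fold} gives $I_x-I'_x\ge c\Delta_x^2-C$. If $b,\tilde b\ni x$ and $b\in\Gamma$, then \eqref{eq:Psi} gives $(k'_{\tilde b})^{1/2}\le(k'_b)^{1/2}+\eta\Delta_x+\sqrt2$. Hence
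\begin{equation}\label{eq:local}
\ell'_x\le C(1+\Delta_x)^2k'_b,\qquad x\in b\in\Gamma .
\end{equation}

Since $\Gamma$ is finite, some $x_0\in U$ lies on a bond $b_0\notin\Gamma$, and $r(k_{b_0})=0$. Following shortest paths in $\Gamma$ from $x_0$, we find that $r(k_b)\le\Sigma$ for all $b\in\Gamma$. As $\Gamma^*\ne\emptyset$, it follows that
\begin{equation}\label{eq:Sigma}
\Sigma\ge a,\qquad\max_{x\in U}D_x\le8d\,\Sigma^2 .
\end{equation}

\step{2. The single-circuit probability.} We claim that
\begin{equation}\label{eq:pi}
\pi(k)\le\pi(k')\prod_{x\in U}C(1+\Delta_x)^2 .
\end{equation}
Let $p$ be the probability that the pairings at the sites outside $U$ close no circuit. It is the same for $k$ and $k'$, and $\pi(k)\le p$. Work with $k'$, and condition on such pairings outside $U$. Choose a spanning tree of $(U,\Gamma)$, rooted at an endpoint of a bond in $\Gamma^*$. Reveal the pairings in $U$ one site at a time, each site before its parent.

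When we reach $x$, the pairings already revealed join $2j$ of its half-edges into $j$ arcs from $x$ to $x$. Suppose that $x$ is not the root, and let $b$ be the bond to its parent. The copies of $b$ lie on no such arc, so $2\ell'_x-2j\ge k'_b$. Reveal the partner of one end of an arc. Unless it is the other end of that arc, no circuit is closed, and we are left with one arc fewer and two half-edges fewer. Thus no circuit is closed at $x$ with probability
\[
\prod_{i=0}^{j-1}\frac{2\ell'_x-2i-2}{2\ell'_x-2i-1}\ge\prod_{i=0}^{j-1}\frac{\ell'_x-i-1}{\ell'_x-i}=\frac{\ell'_x-j}{\ell'_x}\ge\frac{k'_b}{2\ell'_x}.
\]
If no circuit is closed before we reach the root $x$, then its $\ell'_x$ arcs cover the multigraph. By the same computation they form a single circuit with probability at least $1/\ell'_x\ge k'_b/2\ell'_x$, where now $x\in b\in\Gamma^*$. With \eqref{eq:local}, this proves \eqref{eq:pi}.

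\step{3. The gain from $g$.} Since $\ell'_x\le\ell_x$, \eqref{eq:gB} gives $g(\ell_x)/g(\ell'_x)\le K^2$ on $U$. At least $|\Gamma^*|/d\ge|\Gamma|/2dq$ sites lie on a bond of $\Gamma^*$. At these sites $\ell_x\ge A/2$ and $\ell'_x\le C(1+\Delta_x)^2$, so that
\[
g(\ell_x)/g(\ell'_x)\le C(1+\Delta_x)\sqrt{B/A}.
\]
Insert these bounds, \eqref{eq:Sigma} and \eqref{eq:pi} into \eqref{eq:ratio}. Because
\[
\Sigma^2\prod_{x\in U}(1+\Delta_x)^3e^{-c\Delta_x^2/2}\le C^{|\Gamma|}e^{-2\Sigma}\le C^{|\Gamma|}e^{-a}e^{-\Sigma},
\]
we obtain
\begin{equation}\label{eq:peierls}
w(k)\le w(k')\,e^{-a}\big[C(B/A)^{1/4dq}\big]^{|\Gamma|}\;e^{-\Sigma}\prod_{b\in\Gamma}\sqrt{k'_b/k_b}.
\end{equation}

\step{4. Summing over preimages.} Fix $k'$ and $\Gamma$, and choose $x_0,b_0$ as a function of $\Gamma$. Order $\{b_0\}\cup\Gamma$, starting with $b_0$, so that each $b\in\Gamma$ is adjacent to an earlier bond $b^-$. With $j_b=\lfloor r(k_b)\rfloor$ we have $j_{b_0}=0$ and $\sum_{b\in\Gamma}|j_b-j_{b^-}|\le2d\Sigma+|\Gamma|$. Sum first over $k$ with $(j_b)$ fixed, using \eqref{eq:pre}, and then over $(j_b)$. This gives
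\[
\sum_ke^{-\Sigma}\prod_{b\in\Gamma}\sqrt{k'_b/k_b}\le C^{|\Gamma|}\Big(\sum_{j\in\Z}e^{-|j|/2d}\Big)^{|\Gamma|},
\]
where $k$ runs over the configurations that have $\Gamma$ as a bad cluster and fold to $k'$.

If $k'$ has range $R$, then there are at most $R\,C^s$ connected sets of $s$ bonds in its support. Multiply \eqref{eq:peierls} by $|\Gamma|$ and sum over $k$, $\Gamma$ and $k'$. We find a constant $C_*\ge4$ such that, for $A\ge A_0:=C_*B$, the expected number of bonds in bad clusters is at most $e^{-\sqrt A}\langle R_n\rangle_N$.

\step{5. Summing over levels.} Put $\nu(A)=\langle|\{b\colon k_b>A\}|\rangle_N$. By Step 4 and the definition of a bad cluster,
\[
\nu(qA)\le\frac{\nu(A)}{2q}+e^{-\sqrt A}\langle R_n\rangle_N,\qquad A\ge A_0.
\]
Put $A_j=q^jA_0$ and $\tau=\sum_{j\ge0}A_j\nu(A_j)$, which is finite because $k_b\le N$. Then
\[
\tau\le A_0\nu(A_0)+\tfrac12\tau+Ce^{-\sqrt B}\langle R_n\rangle_N .
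\]
Consequently,
\[
\Big\langle\sum_bk_b\ind_{\{k_b>A_0\}}\Big\rangle_N\le q\tau\le2qA_0\nu(A_0)+Ce^{-\sqrt B}\langle R_n\rangle_N .
\]
Both endpoints of a bond with $k_b>A_0$ have local time above $B$, so $\nu(A_0)\le d\langle|\{x\colon\ell_x>B\}|\rangle_N$. To finish, sum the inequality $\ell_x\le1+dA_0+\frac12\sum_{b\ni x}k_b\ind_{\{k_b>A_0\}}$ over the sites with $\ell_x>B$.
\end{proof}

\section{Critical curve}\label{s:curve}

Section~\ref{ss:first} proves Theorem~\ref{thm:first}. Sections~\ref{ss:single}--\ref{ss:scaling} prove Theorem~\ref{thm:curve}. Throughout, $\Xi_N$ and $\langle\cdot\rangle_N$ refer to $g=g^*_{\gd,\gb}$. By Theorem~\ref{thm:exist} and $F^*\ge0$, we have $\frac1N\log\Xi_N\to F^*(\gd,\gb)$.

\subsection{Order of the phase transition}\label{ss:first}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Write $\gb_c=\gb_c(\gd)$, and take $K$ from Lemma~\ref{lem:rough} for the interval $[\frac12\gb_c,\gb_c]$. Proposition~\ref{pr:heavy} with $B=1$ gives $\langle n\rangle_N\le C\langle R_n\rangle_N$, uniformly on this interval. Hence, by Lemma~\ref{lem:rough},
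\[
c\langle n\rangle_N\le K^{-1}\langle R_n\rangle_N\le-\partial_\gb\log\Xi_N\le KN .
\]
For $\gb<\gb_c$ we have $F^*>0$, so $\langle n\rangle_N/N\to1$ by Theorem~\ref{thm:exist}. Integrate over $[\gb,\gb_c]$, divide by $N$ and let $N\to\infty$. This yields
\begin{equation}\label{eq:lin}
c(\gb_c-\gb)\le F^*(\gd,\gb)\le K(\gb_c-\gb),\qquad\tfrac12\gb_c\le\gb\le\gb_c .
\end{equation}
By convexity the left derivative at $\gb_c$ exists, and (i) follows.

For $\frac12\gb_c\le\gb<\gb_c$, Lemma~\ref{lem:rough} gives
\[
\bbP_n^{\gd,\gb}(R_n\le\rho n)\le e^{K(\gb_c-\gb)\rho n}\,\Z_n^{*,\gd,\gb_c}/\Z_n^{*,\gd,\gb}.
\]
For $\rho=c/2K$ this decays exponentially, by \eqref{eq:lin} and Theorem~\ref{thm:exist}. For $\gb>\gb_c$, the same lemma on $[\gb_c,\gb]$ gives $\bbP_n^{\gd,\gb}(R_n\ge\rho n)\le e^{-c'\rho n}\,\Z_n^{*,\gd,\gb_c}/\Z_n^{*,\gd,\gb}$ for some $c'>0$, and the ratio is $e^{o(n)}$.
\end{proof}

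\subsection{The single-site partition function for small charge bias}\label{ss:single}

In the rest of this section $\gd$ is small, and
\begin{equation}\label{eq:window}
\gb=\tfrac12\gd^2-\tfrac13m_3\gd^3-\gep,\quad|\gep|\le\gd^3,\qquad u=\tfrac14\gd^4,\qquad V=-\log g .
\end{equation}
All estimates are uniform in $\gep$. The next lemma refines \cite[Lemma 4.1]{BdHP}. Put $h(t)=(1+t)^{-1/2}\exp[t/(2+2t)]$, which is strictly decreasing with $h(0)=1$.

\begin{lemma}\label{lem:small}
{\rm(1)} $g(\ell)=[1+O(\gd)]\,h(\gd^2\ell)$, uniformly in $\ell\in\N_0$.\\
{\rm(2)} $V''(\ell)=2u\,[1+O(\gd+\gd^2\ell)]$ for $\ell\le\gd^{-2}$.\\
{\rm(3)} $V(1)=-(1+m_3\gd)\gep+\underline\kappa\gd^4+O(\gd^5)$.
\end{lemma}

\begin{proof}
We have $g(\ell)=\bbE[\varphi(\Omega_\ell)]$ with $\varphi(s)=e^{\gd s-\gb s^2}$. The total variation of $\varphi$ is $O(1)$, $\|\varphi^{(j)}\|_\infty=O(\gd^j)$ for each $j$, and
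\begin{gather*}
\varphi''(0)=\gd^2-2\gb=O(\gd^3),\qquad\varphi'''(0)=\gd^3-6\gb\gd,\\
\varphi^{(4)}(0)=\gd^4-12\gb\gd^2+12\gb^2=-2\gd^4+O(\gd^5).
\end{gather*}
A fourth-order Taylor expansion of $\bbE[\varphi(\omega_1)]$ gives (3).

For standard normal charges the expectation of $\varphi(\Omega_\ell)$ equals
\[
(1+2\gb\ell)^{-1/2}\exp\Big[\frac{\gd^2\ell}{2(1+2\gb\ell)}\Big]=[1+O(\gd)]\,h(\gd^2\ell).
\]
This differs from $g(\ell)$ by $O(\gd^3\ell)$, as we see by replacing the charges one at a time. It also differs from $g(\ell)$ by $O(\ell^{-1/2})$, by the Berry--Esseen inequality. Since $\min\{\gd^3\ell,\ell^{-1/2}\}\le C\gd\,h(\gd^2\ell)$, we get (1).

For (2), put $\cD f(s)=\bbE[f(s+\omega_1)]-f(s)$. This operator commutes with differentiation, and
\[
\|\cD f\|_\infty\le\tfrac12\|f''\|_\infty,\qquad\|\cD f-\tfrac12f''\|_\infty\le C\|f'''\|_\infty .
\]
Also $|\bbE[f(\Omega_\ell)]-f(0)|\le\frac12\ell\|f''\|_\infty$. Hence the first and second forward differences of $g$ satisfy
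\begin{align*}
g'(\ell)&=\bbE[\cD\varphi(\Omega_\ell)]=O(\gd^3+\gd^4\ell),\\
g''(\ell)&=\bbE[\cD^2\varphi(\Omega_\ell)]=\tfrac14\varphi^{(4)}(0)+O(\gd^5+\gd^6\ell)=-2u[1+O(\gd+\gd^2\ell)].
\end{align*}
By (1), $g(\ell)$ and $g(\ell+1)$ are $1+O(\gd+\gd^2\ell)$ and are bounded away from zero for $\ell\le\gd^{-2}$. Now use the identity $e^{-V''(\ell)}=1+[g(\ell)g''(\ell)-g'(\ell)^2]/g(\ell+1)^2$.
\end{proof}

\subsection{Comparison with weakly repulsive walks}

Define potentials $V_\pm$ by $V_\pm(1)=V(1)$ and
\begin{equation}\label{eq:Vpm}
V_\pm''(\ell)=V''(\ell)\quad(\ell\le L^3),\qquad V_-''(\ell)=0,\quad V_+''(\ell)=K_0u\quad(\ell>L^3),
\end{equation}
where $K_0$ is a large constant. They agree with $V$ on $[0,L^3]$, and they are $u$-repulsive by Lemma~\ref{lem:small}(2).

\begin{lemma}\label{lem:compare}
For small $\gd$, $\ \Lambda(V_+)\le F^*(\gd,\gb)\le\max\{0,\Lambda(V_-)+e^{-c/\gd}\}$.
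\end{lemma}

\begin{proof}
For $K_0$ large, Lemma~\ref{lem:small}(2) gives $V\le V_+$ on $[0,\gd^{-2}]$. For $\ell>\gd^{-2}$, Jensen's inequality and $V(1)=O(\gd^3)$ give
\[
V(\ell)\le\gb\ell\le\ell V(1)+\tfrac14K_0u\ell^2\le V_+(\ell).
\]
This proves the lower bound.

For the upper bound, fix $\theta\in(0,1)$ so small that $V''\ge0$ on $[0,B]$, where $B=\theta\gd^{-2}$. Then $V\ge V_-$ on $[0,B]$. By Lemma~\ref{lem:small}(1), condition \eqref{eq:gB} holds with $K$ independent of $\gd$, and $V(\ell)\ge c_\theta>0$ for $\ell>B$. Moreover, $V_-(\ell)\le[V(1)+CuL^3]\ell\le C\gd^3\ell$ for all $\ell$. Hence
\begin{align*}
\big\langle\Phi_n^V-\Phi_n^{V_-}\big\rangle_N
&\ge c_\theta\Big\langle\sum_x\ind_{\{\ell_n(x)>B\}}\Big\rangle_N-C\gd^3\Big\langle\sum_x\ell_n(x)\ind_{\{\ell_n(x)>B\}}\Big\rangle_N\\
&\ge-e^{-\sqrt B}\langle n\rangle_N
\end{align*}
for small $\gd$, where we use Proposition~\ref{pr:heavy} and $\gd^3B\to0$. With $\zeta=e^{-\sqrt B}$, Jensen's inequality now gives
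\[
\sum_{n=1}^Ne^{\zeta n}E\big[e^{-\Phi_n^{V_-}}\big]=\Xi_N\big\langle e^{\Phi_n^V-\Phi_n^{V_-}+\zeta n}\big\rangle_N\ge\Xi_N .
\]
Take logarithms, divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{Scaling of the critical curve for small charge bias}\label{ss:scaling}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
$\bullet$ $d=2$. We have $uL=\gd^4\log(1/\gd)+O(\gd^4)$. By Proposition~\ref{pr:rep} and Lemma~\ref{lem:small}(3),
\[
\Lambda(V_\pm)=(1+m_3\gd)\gep-\gl_2\gd^4\log(1/\gd)+O(\gd^4).
\]
Take $C$ large. By Lemma~\ref{lem:compare}, $F^*>0$ when $\gep=\gl_2\gd^4\log(1/\gd)+C\gd^4$, and $F^*=0$ when $\gep=\gl_2\gd^4\log(1/\gd)-C\gd^4$. This proves (i).

\medskip\noindent
$\bullet$ $d\ge3$. We first show that $\bar F$ is $C^\infty$ on $[0,1]^2$. Up to sign, the derivatives of $\log g^*_{\gd,\gb}(\ell)$ are joint cumulants of $\Omega_\ell$ and $\Omega_\ell^2$ under the law tilted by $e^{\gd\Omega_\ell-\gb\Omega_\ell^2}$. Since $g^*_{\gd,\gb}(\ell)\ge e^{-\gb\ell}$, the tilted expectation of $e^{|\Omega_\ell|}$ is at most $e^{C\ell}$. So the $j$-th tilted moment of $|\Omega_\ell|$ is $O(\ell^j)$, and \eqref{eq:Fbar} can be differentiated term by term any number of times.

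The function $\bar F$ is strictly decreasing in $\gb$, with $\bar F(\gd,0)=\log M(\gd)\ge0$ and $\partial_\gb\bar F(0,0)=-1$. The implicit function theorem, applied to a smooth extension of $\bar F$, gives the claims about $\bar\gb$.

Return to \eqref{eq:window}. By Lemma~\ref{lem:small}(2), $V(\ell)=\ell V(1)+u\ell(\ell-1)+O(\gd^5\ell^3)$ for $\ell\le\gd^{-2}$, while $|V(\ell)|$ and $|V_\pm(\ell)|$ are at most $C\ell^2$ for all $\ell$. The functional $\mu$ takes the value $1$ on $\ell\mapsto\ell$ and the value $\gl_d$ on $\ell\mapsto\ell^2$. Hence
\[
\bar F(\gd,\gb)=-\mu(V)=(1+m_3\gd)\gep-\kappa_d\gd^4+O(\gd^5),
\]
and therefore
\begin{equation}\label{eq:bbar}
\bar\gb(\gd)=\tfrac12\gd^2-\tfrac13m_3\gd^3-\kappa_d\gd^4+O(\gd^5).
\end{equation}
Furthermore, $\mu(V_\pm)=\mu(V)+O(e^{-cL^3})$. Take $\gb=\bar\gb(\gd)+s\,\Theta_d(u)$ with $s$ fixed, which satisfies \eqref{eq:window}. Since $\partial_\gb\bar F\to-1$ at the origin, Proposition~\ref{pr:rep} gives
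\[
\Lambda(V_\pm)=[1-s+o(1)]\,\Theta_d(u).
\]
By Lemma~\ref{lem:compare}, for small $\gd$ we have $F^*>0$ if $s<1$ and $F^*=0$ if $s>1$. Thus $\gb_c(\gd)-\bar\gb(\gd)\sim\Theta_d(\frac14\gd^4)$, which is (ii). Together with \eqref{eq:bbar} it gives (i).
\end{proof}

\section{Scaling of the annealed free energy}\label{s:high}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Fix $\gd>0$, and write $m=m(\gd)>0$ and $v=v(\gd)$. In this section $u=\gb m^2$ and $V=-\log g_{\gd,\gb}$. As in \cite[Section 5.1]{BdHP}, Jensen's inequality gives $V\le V_+$, where now $V_+(\ell)=u\ell^2+\gb v\ell$.

Put $\ell_1=\gb^{-1/5}$. Since $\bbE^\gd[\Omega_\ell^4]\le C\ell^4$, Taylor's formula gives
\begin{equation}\label{eq:high}
V(\ell)=V_+(\ell)+O(\gb^2\ell^4),\qquad\ell\le\ell_1+2.
\end{equation}
So $V''=2u+O(\gb^{6/5})$ on $[0,\ell_1]$. Define $V_-$ from $V$ as in \eqref{eq:Vpm}. Then $V_\pm$ are $u$-repulsive, $V_-\le V$ on $[0,\ell_1]$, and $V_-(\ell)\le C\gb L^3\ell$ for all $\ell$.

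For $\ell>\ell_1$, use $\Omega_\ell^2\ge2t\Omega_\ell-t^2$ with $t=\frac12m\ell_1$. Because $\gb t\to0$, we get for small $\gb$ that
\[
g_{\gd,\gb}(\ell)\le e^{\gb t^2}\,\bbE^\gd\big[e^{-2\gb t\omega_1}\big]^\ell\le e^{\gb t^2-\gb tm\ell}\le e^{-\frac14m^2\gb^{4/5}\ell}.
\]
Hence $V_-\le V\le V_+$ everywhere, and $\Lambda(V_+)\le F(\gd,\gb)\le\Lambda(V_-)$. We have $V_\pm(1)=O(\gb)$. For $d\ge3$, \eqref{eq:high} gives $\mu(V_\pm)=(\gl_dm^2+v)\gb+O(\gb^2)$. The theorem now follows from Proposition~\ref{pr:rep}.
\end{proof}

\end{document}
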